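\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\usepackage{amsthm}

\newcommand{\ket}[1]{{|#1\rangle}}
\newcommand{\bra}[1]{{\langle#1|}}
\newcommand{\braket}[2]{{\langle#1|#2\rangle}}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\hpi}{\widehat{\Pi}}
\newcommand{\HH}{{\mathcal{H}}}
\newcommand{\AAA}{{\mathcal{A}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\po}{P_{\mathrm{opt}}}

\newtheorem{theorem}{Theorem}

\begin{document}

\title{Von Neumann Measurement is Within a Factor $64/(9\pi^2)$ of Optimal
for Detecting Arbitrary Quantum States}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider how much is lost in minimum-error detection of mixed
quantum states when the receiver is limited to Von Neumann
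measurements and the states need not be linearly independent. We show
that for every ensemble some Von Neumann measurement on the system
alone attains at least $64/(9\pi^2)\approx 0.72$ of the optimal
probability of correct detection, and that no larger constant is
valid in all dimensions. The best previous constant was $0.02$. We
also find the exact constant for an ancilla of any fixed dimension,
and show that the restriction to Von Neumann measurements at most
doubles the probability of error.
\end{abstract}

\maketitle

\section{Introduction}

A receiver that must identify one of several nonorthogonal quantum
states will sometimes err, and how often it errs depends on the
measurements available to it. The simplest are the Von Neumann
measurements, whose operators are mutually orthogonal projections.
The most general are the positive operator-valued measures (POVMs),
which are implemented by a Von Neumann measurement on the system
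together with an ancilla. A basic question in quantum detection is
how much the ancilla is worth.

We study an ensemble of density operators $\{\rho_i,1\le i\le m\}$,
with prior probabilities $p_i>0$, on a complex Hilbert space $\HH$ of
finite dimension $n$. We write $\po$ for the largest probability of
correct detection attainable with a POVM, and $P_L$ for the largest
attainable with a Von Neumann measurement and an ancilla of dimension
$L$. Thus $P_1$ refers to Von Neumann measurements on $\HH$ itself.

For two states $P_1=\po$ \cite{H76}. Kennedy \cite{K73} proved the
same for linearly independent pure states, and Eldar \cite{E03} for
linearly independent mixed states. The structure of these optimal
measurements was developed further in \cite{M06,SKG19}. For linearly
dependent states, which include all ensembles of two or more
full-rank states, $P_1$ can be smaller than $\po$.

Bounds for arbitrary ensembles have come from the simulation of POVMs
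by randomized Von Neumann measurements. The results of Oszmaniec
{\em et al.}\ \cite{OGWA17} give $P_1\ge\po/n$ and $P_n=\po$.
Building on \cite{SMO22} and on the solution of the Kadison--Singer
problem, Kotowski and Oszmaniec \cite{KO25} obtained bounds that do
not depend on $n$, namely $P_1\ge0.02\,\po$, $P_2\ge\po/8$ and
$P_L\ge(1-O(L^{-1/2}))\po$. Measurements that are especially hard to
simulate in small dimensions were studied in \cite{C25}. However, to
our knowledge the optimal dimension-independent constant has not been
found for any $L$.

In Section~\ref{sec:near} we give a quantitative form of Eldar's
theorem, in which the loss $\po-P_1$ is bounded in terms of the number
of linear dependencies among the states. The same argument shows that
$P_1\ge\po^2$, so that the probability of error at most doubles.

Sections~\ref{sec:sel} and \ref{sec:arb} contain our main result:
every ensemble satisfies $P_L\ge\gamma_L\po$, with explicit constants
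\[
\gamma_1=\frac{64}{9\pi^2},\quad \gamma_2\approx0.87,\quad
\gamma_L=1-\frac1{4L}+O(L^{-2}).
\]
In Section~\ref{sec:worst} we show that none of the $\gamma_L$ can be
increased, and that the factor two in the probability of error cannot
be decreased. In Section~\ref{sec:povm} we deduce a sharp
approximation theorem for general POVMs.

The number $64/(9\pi^2)$ has appeared before, in Montanaro's bound on
the distinguishability of $n$ random states in $n$ dimensions
\cite{M07} and in Gaussian rounding for the little Grothendieck
problem over the unitary group \cite{BKS16}. In both cases it comes
from a random matrix with independent entries. Here the ensemble is
arbitrary, and the main step is to show that a suitable random
selection from {\em any} set of measurement vectors does at least as
well as a large Gaussian matrix.

We begin by recalling the conditions for optimality and describing
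the measurements that we will use.

\section{Optimal and Von Neumann Detection of Quantum States}
\label{sec:qd}

Let $\sigma_i=p_i\rho_i$, $r_i=\rank(\rho_i)$ and $r=\sum_ir_i$. A
POVM is a set of operators $\Pi_i\ge0$ with $\sum_i\Pi_i=I$, and its
probability of correct detection is
\begin{equation}
P_d=\sum_{i=1}^m\tr(\sigma_i\Pi_i).
\end{equation}
The maximum of $P_d$ is $\po$. We define
\begin{equation}
\label{eq:pl}
P_L=\max\sum_{i=1}^m\tr\big[(\sigma_i\otimes\proj{0})Q_i\big],
\end{equation}
where the maximum is over orthogonal projections $Q_i$ on
$\HH\otimes\C^L$ that sum to the identity. Some of the $Q_i$ may be
zero. By linearity, $P_L$ is not increased by a mixed ancilla state,
a random choice of measurement, or classical processing of the
outcome. We identify $\HH$ with $\HH\otimes\ket0$ and set $N=Ln$. The
trace norm and the Frobenius norm are denoted by $\|\cdot\|_1$ and
$\|\cdot\|_2$.

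We take $\HH$ to be the span of the supports of the $\rho_i$.
Restricting to this span leaves $\po$ unchanged and cannot increase
$P_L$, so lower bounds on $P_L$ carry over to any larger space. Then
$r\ge n$, and the states are {\em linearly independent} in the sense
of \cite{E03} exactly when $r=n$.

Let $\{\hpi_i\}$ be an optimal POVM. By \cite{H73,YKL75,EMV03} there
is a Hermitian $X$ such that
\begin{equation}
\label{eq:opt}
X\ge\sigma_i,\quad (X-\sigma_i)\hpi_i=0,\quad 1\le i\le m.
\end{equation}
It follows that $\tr(X)=\po$. Since the supports span $\HH$ we have
$X>0$, and then $X\hpi_i=\sigma_i\hpi_i$ gives
$\rank(\hpi_i)\le r_i$.

We diagonalize each $\hpi_i$ and list the nonzero eigenvalues of all
these operators as $w_1,\ldots,w_t$, so that $0<w_k\le1$ and
$t\le r$. Let $\ket{u_k}$ be the corresponding unit eigenvectors, and
let $i(k)$ be the index of the operator to which $\ket{u_k}$ belongs.
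Then
\begin{equation}
\label{eq:frame}
\sum_{k=1}^tw_k\proj{u_k}=I,\qquad\sum_{k=1}^tw_k=n,
\end{equation}
and from (\ref{eq:opt}),
\begin{equation}
\label{eq:slack}
\sigma_{i(k)}\ket{u_k}=X\ket{u_k}.
\end{equation}

To construct a Von Neumann measurement we choose $N$ indices
$k_1,\ldots,k_N$, not necessarily distinct, and weights $b_j>0$. Let
$V$ be the $n\times N$ matrix of columns
$\ket{v_j}=\sqrt{b_j}\ket{u_{k_j}}$, and let
\begin{equation}
\label{eq:B}
B=VV^*=\sum_{j=1}^Nb_j\proj{u_{k_j}}.
\end{equation}
The singular value decomposition gives an $n\times N$ matrix $R$ with
\begin{equation}
\label{eq:polar}
XV=(XBX)^{1/2}R,\qquad RR^*=I.
\end{equation}
When $B$ is invertible, the columns $\ket{\mu_j}$ of $R$ form the
least-squares measurement \cite{EF01} for the vectors $X\ket{v_j}$.
In all cases the rows of $R$ are orthonormal, so we can append $N-n$
rows to obtain a unitary matrix. Its columns are an orthonormal basis
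of $\HH\otimes\C^L$ whose projections onto $\HH$ are the
$\ket{\mu_j}$. We measure in this basis and declare the state
$i(k_j)$ on outcome $j$, so that
\begin{equation}
\label{eq:plmu}
P_L\ge\sum_{j=1}^N\bra{\mu_j}\sigma_{i(k_j)}\ket{\mu_j}.
\end{equation}

For any real $\tau$, the expectation of $\sigma_{i(k_j)}$ in the
vector $\ket{\mu_j}-\tau\ket{v_j}$ is nonnegative. Together with
(\ref{eq:slack}) this gives
\[
\bra{\mu_j}\sigma_{i(k_j)}\ket{\mu_j}\ge
2\tau\,\mathrm{Re}\,\bra{\mu_j}X\ket{v_j}-\tau^2\bra{v_j}X\ket{v_j}.
\]
From (\ref{eq:polar}),
$\sum_j\bra{\mu_j}X\ket{v_j}=\tr(R^*XV)=\tr[(XBX)^{1/2}]$. Summing
over $j$, we conclude that
\begin{equation}
\label{eq:basic}
P_L\ge2\tau\tr\big[(XBX)^{1/2}\big]-\tau^2\tr(XB)
\end{equation}
for every real $\tau$ and every $B$ of the form (\ref{eq:B}). Our
lower bounds follow from two different choices of $B$.

\section{Nearly Independent State Ensembles}
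\label{sec:near}

Our first choice keeps the $n$ most useful eigenvectors of the
optimal POVM with their original weights. The idea of selecting $n$
eigenvectors by a linear criterion and then taking a polar
decomposition is from de la Salle's orthogonalization of nearly
projective POVMs \cite{dlS21}. Combined with (\ref{eq:basic}), it
gives sharp constants for detection.

Let $L=1$ and
$q_k=\bra{u_k}X\ket{u_k}=\bra{u_k}\sigma_{i(k)}\ket{u_k}$, so that
$\sum_kw_kq_k=\po$. Let $S$ consist of $n$ indices with the largest
values of $w_kq_k$, and take $B=\sum_{k\in S}w_k\proj{u_k}$. By
(\ref{eq:frame}) we have $B\le I$, so $B^{1/2}\ge B$ and
\begin{align*}
\tr\big[(XBX)^{1/2}\big]&=\|XB^{1/2}\|_1\\
&\ge\tr(XB^{1/2})\ge\tr(XB).
\end{align*}
Setting $\tau=1$ in (\ref{eq:basic}) gives
\begin{equation}
\label{eq:sq}
P_1\ge\tr(XB)=\sum_{k\in S}w_kq_k\ge\sum_{k=1}^tw_k^2q_k.
\end{equation}
The last step holds because the sum of the $n$ largest numbers in a
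list is at least any combination of the list with coefficients in
$[0,1]$ that sum to $n$, and the $w_k$ are such coefficients.

The vectors $\ket{u_k}$ with a common value of $i(k)$ are
orthonormal, so $\sum_kq_k\le\sum_i\tr(\sigma_i)=1$. The
Cauchy--Schwarz inequality and (\ref{eq:sq}) then give
\begin{equation}
\po^2\le\Big(\sum_kq_k\Big)\Big(\sum_kw_k^2q_k\Big)\le P_1.
\end{equation}

Next, since $\sum_kw_k^2\ge n^2/t\ge n^2/r$,
\begin{equation}
\label{eq:defect}
\sum_{i=1}^m\tr(\hpi_i-\hpi_i^2)=\sum_{k=1}^tw_k(1-w_k)
\le\frac{n(r-n)}{r}.
\end{equation}
Let $\lambda$ be the largest eigenvalue of any of the $\sigma_i$.
Then $q_k\le\lambda$, and (\ref{eq:sq}) implies that
$\po-P_1\le\lambda\sum_kw_k(1-w_k)$. We have proved the following
theorem.

\begin{theorem}
\label{thm:near}
Let $\{\rho_i,1\le i\le m\}$ be density operators with prior
probabilities $p_i>0$, whose supports span a space of dimension $n$
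and whose ranks sum to $r$. Let $\lambda$ be the largest eigenvalue
of any $p_i\rho_i$. Then every optimal POVM on this space satisfies
(\ref{eq:defect}), and
\begin{equation}
\label{eq:near}
\po-P_1\le\lambda\,\frac{n(r-n)}{r},\qquad P_1\ge\po^2.
\end{equation}
In particular, $1-P_1\le2(1-\po)$.
\end{theorem}

When $r=n$, (\ref{eq:defect}) forces $w_k=1$ for all $k$ and $t=r$.
The $\hpi_i$ are then projections of rank $r_i$ that sum to $I$, and
hence are mutually orthogonal. This is the main theorem of
\cite{E03}. The bound $\po^2$ has the same form as that of Barnum and
Knill \cite{BK02} for the least-squares measurement of the whole
ensemble. For linearly dependent states, however, that measurement is
in general not a Von Neumann measurement.

\section{Random Selection of Measurement Vectors}
\label{sec:sel}

Theorem~\ref{thm:near} says little when the states are highly
dependent and $\po$ is small. To treat all ensembles we select the
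vectors at random. In this section we use only (\ref{eq:frame}).

We draw a subset $S\subseteq\{1,\ldots,t\}$ of size $n$ with
probability
\begin{equation}
\label{eq:vol}
\Pr(S)=\det\Big(\sum_{k\in S}w_k\proj{u_k}\Big).
\end{equation}
This is a determinantal measure \cite{L03}. Under the name of volume
sampling, such measures are used in experimental design \cite{NST18}
and least-squares approximation \cite{NM23}. For positive numbers
$z_1,\ldots,z_t$, define the positive definite matrix
\begin{equation}
M(z)=\sum_{k=1}^tz_kw_k\proj{u_k}.
\end{equation}
The Cauchy--Binet formula gives
$\sum_S\Pr(S)\prod_{k\in S}z_k=\det M(z)$. Setting all $z_k=1$ shows
that the probabilities sum to one, and differentiating at that point
shows that $S$ contains $k$ with probability $w_k$.

We draw $L$ such sets independently, let $\xi_k$ be the number of
them that contain $k$, and take
\begin{equation}
\label{eq:Brand}
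B=\frac1L\sum_{k=1}^t\xi_k\proj{u_k}.
\end{equation}
This matrix is of the form (\ref{eq:B}) with $b_j=1/L$, and
\begin{equation}
\label{eq:gen}
\E B=I,\qquad \E\prod_kz_k^{\xi_k}=\big(\det M(z)\big)^L.
\end{equation}

Fix a positive definite matrix $D$. We will bound
$\E[1/\det(D+B)]$ by comparing $B$ with
\[
B'=\frac1L\sum_{k=1}^t\eta_k\proj{u_k},
\]
where the $\eta_k$ are independent Poisson variables with means
$Lw_k$. If $\eta$ is Poisson with mean $\theta$ and $f$ is an affine
function, then $\E[z^\eta f(\eta)]=e^{\theta(z-1)}f(\theta z)$. Since
$\proj{u_k}$ has rank one, $\det(D+B')$ is affine in each $\eta_k$.
Averaging over one variable at a time therefore gives
\begin{multline}
\label{eq:poi}
\E\Big[\det(D+B')\prod_kz_k^{\eta_k}\Big]\\
=e^{L(\tr M(z)-n)}\det\big(D+M(z)\big).
\end{multline}
Identities of this type for Poisson samples are known; see, e.g.,
\cite{DLM20}.

The generating functions in (\ref{eq:gen}) and (\ref{eq:poi}) depend
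on $z$ only through $M=M(z)$. The logarithm of the ratio of the
second to the first is
\[
F(M)=\log\det(D+M)+L(\tr M-n-\log\det M).
\]
We now minimize $F$ over all $M>0$. The first term is at least
$\log\det D$. The second is $L\sum_l(y_l-1-\log y_l)$, where the
$y_l$ are the eigenvalues of $M$. Each summand is nonnegative and
tends to infinity as $y_l\to0$ or $y_l\to\infty$. Hence $F$ attains
its minimum at some $M>0$, where its gradient vanishes:
\begin{equation}
(D+M)^{-1}=L(M^{-1}-I).
\end{equation}
The minimizer thus commutes with $(D+M)^{-1}$, and so with $D$.
Evaluating $F$ in a common eigenbasis, we conclude that
$F(M)\ge\tr h(D)$ for all $M>0$, where for $d>0$
\begin{equation}
\label{eq:h}
h(d)=\min_{y>0}\big\{\log(d+y)+L(y-1-\log y)\big\}.
\end{equation}
Consequently, for all positive $z_k$,
\begin{equation}
\label{eq:comp}
\E\prod_kz_k^{\xi_k}\le
e^{-\tr h(D)}\,\E\Big[\det(D+B')\prod_kz_k^{\eta_k}\Big].
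\end{equation}

For $\ket\zeta\in\C^n$ we substitute
$z_k=\exp(-|\braket{u_k}{\zeta}|^2/L)$ into (\ref{eq:comp}) and
multiply both sides by $e^{-\bra\zeta D\ket\zeta}$, which gives
\begin{multline*}
\E\,e^{-\bra\zeta(D+B)\ket\zeta}\\
\le e^{-\tr h(D)}\,
\E\Big[\det(D+B')\,e^{-\bra\zeta(D+B')\ket\zeta}\Big].
\end{multline*}
We integrate over $\zeta$, using the fact that for $A>0$,
\[
\pi^{-n}\int_{\C^n}e^{-\bra\zeta A\ket\zeta}\,d\zeta=\frac1{\det A}.
\]
All integrands are nonnegative, so the integral and the expectations
may be interchanged. On the right the two determinants cancel, and we
are left with
\begin{equation}
\label{eq:inv}
\E\,\frac1{\det(D+B)}\le e^{-\tr h(D)}.
\end{equation}

It remains to identify $h$. Let $\nu_L$ be the Marchenko--Pastur
probability distribution with ratio $1/L$,
\begin{equation}
\label{eq:mp}
d\nu_L(x)=\frac{L\sqrt{(x_+-x)(x-x_-)}}{2\pi x}\,dx
\end{equation}
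on $[x_-,x_+]$, where $x_\pm=(1\pm L^{-1/2})^2$. For $d>0$ its
Stieltjes transform $g=\int(d+x)^{-1}d\nu_L(x)$ is the unique
positive root of
\begin{equation}
\label{eq:st}
d\,g^2+(Ld+L-1)g-L=0
\end{equation}
\cite{MP67,BS10}. The minimizer $y$ in (\ref{eq:h}) satisfies
\begin{equation}
\label{eq:y}
\frac1{d+y}=L\Big(\frac1y-1\Big),
\end{equation}
or equivalently $Ly^2+(1-L+Ld)y-Ld=0$. This quadratic has one
positive and one negative root, so $y$ is a smooth function of $d$,
and by stationarity $h'(d)=1/(d+y)$. From (\ref{eq:y}) we have
$y=L/(L+h')$, so that $1/h'=d+L/(L+h')$. Clearing denominators shows
that $h'$ satisfies (\ref{eq:st}), and therefore $h'=g$. Finally,
(\ref{eq:h}) gives $\log d\le h(d)\le\log(d+1)$, so
$h(d)-\log d\to0$ as $d\to\infty$. This fixes the constant of
integration, and
\begin{equation}
\label{eq:hmp}
h(d)=\int\log(d+x)\,d\nu_L(x).
\end{equation}

Applying Jensen's inequality to (\ref{eq:inv}), we arrive at the
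following comparison, which holds in every finite dimension.

\begin{theorem}
\label{thm:det}
Let $\ket{u_k}$ be unit vectors and $w_k>0$ weights with
$\sum_kw_k\proj{u_k}=I$, and let $B$ be the random matrix
(\ref{eq:Brand}). Then for every $D>0$,
\begin{equation}
\label{eq:logdet}
\E\log\det(D+B)\ge\int\log\det(D+xI)\,d\nu_L(x).
\end{equation}
\end{theorem}

\section{Arbitrary State Ensembles}
\label{sec:arb}

We now use Theorem~\ref{thm:det} to bound the first term in
(\ref{eq:basic}). Since
$\int_0^\infty\log(1+a/s^2)\,ds=\pi\sqrt a$ for $a\ge0$, every
$A\ge0$ satisfies
\begin{equation}
\label{eq:sqrt}
\tr(A^{1/2})=\frac1\pi\int_0^\infty\log\det(I+s^{-2}A)\,ds.
\end{equation}
Taking $D=s^2X^{-2}$ in (\ref{eq:logdet}) and subtracting
$\log\det D$ from both sides,
\begin{multline*}
\E\log\det(I+s^{-2}XBX)\\
\ge\int\log\det(I+s^{-2}xX^2)\,d\nu_L(x).
\end{multline*}
The integrands are again nonnegative. Integrating over $s$ and using
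(\ref{eq:sqrt}) on both sides, we obtain
\begin{equation}
\label{eq:trsqrt}
\E\tr\big[(XBX)^{1/2}\big]\ge\kappa_L\tr(X),
\end{equation}
where
\begin{equation}
\label{eq:kappa}
\kappa_L=\int\sqrt x\,d\nu_L(x).
\end{equation}
Inequality (\ref{eq:basic}) holds for every realization of $B$. We
set $\tau=\kappa_L$ and take its expectation. From (\ref{eq:trsqrt}),
$\E B=I$ and $\tr(X)=\po$, we conclude that
\begin{equation}
P_L\ge2\kappa_L^2\tr(X)-\kappa_L^2\tr(X)=\kappa_L^2\,\po.
\end{equation}

For $L=1$,
\[
\kappa_1=\frac1{2\pi}\int_0^4\sqrt{4-x}\,dx=\frac8{3\pi}.
\]
For $L\ge2$, the substitution $x=|1+L^{-1/2}e^{i\theta}|^2$ gives
\[
\kappa_L=\frac1{2\pi}\int_0^{2\pi}
\frac{1-\cos2\theta}{|1+L^{-1/2}e^{i\theta}|}\,d\theta.
\]
Let $\beta_j=4^{-j}\binom{2j}{j}$. Expanding
$(1+L^{-1/2}e^{\pm i\theta})^{-1/2}$ in binomial series, we find that
for $j\ge1$ the coefficient of $L^{-j}$ is
$\beta_j^2-\beta_{j-1}\beta_{j+1}$. Thus
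\begin{align}
\kappa_L&=1-\sum_{j\ge1}\frac{\beta_j^2}{(2j-1)(j+1)L^j}\nonumber\\
&=1-\frac1{8L}-\frac1{64L^2}-\frac5{1024L^3}-\cdots.
\end{align}

This completes the proof of our main result.

\begin{theorem}
\label{thm:main}
Let $\{\rho_i,1\le i\le m\}$ be any density operators on a
finite-dimensional Hilbert space, with any prior probabilities. Then
for every integer $L\ge1$,
\begin{equation}
P_L\ge\gamma_L\po,
\end{equation}
where $\gamma_L=\kappa_L^2$ and $\kappa_L$ is given by
(\ref{eq:kappa}). In particular, there is a Von Neumann measurement
on the system alone whose probability of correct detection is at
least $\frac{64}{9\pi^2}\po$. With one ancilla qubit the constant is
$\gamma_2\approx0.87$, and in general
$\gamma_L=1-1/(4L)+O(L^{-2})$.
\end{theorem}

The proof also specifies the receiver. We solve the semidefinite
program for $\hpi_i$ and $X$ \cite{EMV03}, draw $L$ sets according to
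(\ref{eq:vol}), and form the least-squares measurement of the $Ln$
selected vectors $X\ket{u_k}$. Its probability of correct detection,
averaged over the draw, is at least $\gamma_L\po$.

\section{Worst-Case State Ensembles}
\label{sec:worst}

We now show that the constants above are optimal, even for pure
states. Let $\sigma_i=\proj{\psi_i}$, let $\Psi$ be the matrix of
columns $\ket{\psi_i}$, and suppose that $m\ge N$. Let $\AAA$ be the
set of unit vectors in $\mathbb{R}^m$ with at most $N$ nonzero
entries.

Suppose that $\{Q_i\}$ attains the maximum in (\ref{eq:pl}). At most
$N$ of the $Q_i$ are nonzero, so the numbers
$a_i=\|Q_i\psi_i\|/\sqrt{P_L}$ define a vector $a\in\AAA$. The
vectors $\ket{e_i}=Q_i\ket{\psi_i}/\|Q_i\psi_i\|$ with $a_i\ne0$ are
orthonormal, and therefore
$\sqrt{P_L}=\sum_{a_i\ne0}a_i\braket{e_i}{\psi_i}
\le\|\Psi\diag(a)\|_1$. Hence
\begin{equation}
\label{eq:upper}
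\sqrt{P_L}\le\max_{a\in\AAA}\|\Psi\diag(a)\|_1.
\end{equation}
Note that
\begin{equation}
\label{eq:conc}
\|\Psi\diag(a)\|_1=
\tr\Big[\Big(\sum_ia_i^2\proj{\psi_i}\Big)^{1/2}\Big]
\end{equation}
is a concave function of $(a_1^2,\ldots,a_m^2)$.

For Theorem~\ref{thm:main} we use a random ensemble. Fix $L$ and
$0<\delta<1$, set $m=n^3$, and let $n\to\infty$. Let $\Phi$ be an
$n\times m$ matrix of independent circularly symmetric complex
Gaussian entries with variance $1/n$. Denote its columns by
$\ket{\phi_i}$, and take $\Psi=\Phi/\sqrt Z$ with
$Z=\tr(\Phi\Phi^*)$.

We first bound $\po$ from below. Each entry of $(n/m)\Phi\Phi^*-I$
has mean zero and variance $1/m$, so the expected squared Frobenius
norm of this matrix is $1/n$. By Markov's inequality, with
probability tending to one,
\begin{equation}
\label{eq:tight}
(1-\delta)I\le\frac nm\Phi\Phi^*\le(1+\delta)I.
\end{equation}
In that case $Z\ge(1-\delta)m$, and the operators
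$n\proj{\phi_i}/[(1+\delta)m]$ sum to at most $I$. Adding the
remainder to one of them gives a POVM. Since
$\sum_i\|\phi_i\|^4\ge Z^2/m$,
\begin{equation}
\label{eq:polow}
Z\po\ge\frac{n}{(1+\delta)m}\sum_i\|\phi_i\|^4
\ge\frac{(1-\delta)^2}{1+\delta}\,n.
\end{equation}

We next bound $f(a)=\|\Phi\diag(a)\|_1$ uniformly on $\AAA$. Fix
$a\in\AAA$ and a set $T$ of $N$ indices that contains its support. By
(\ref{eq:conc}), $\E f(a)$ is a concave symmetric function of
$\{a_i^2,i\in T\}$, so it is largest when all of these equal $1/N$.
Thus
\[
\E f(a)\le n^{-1/2}\,\E\tr(W^{1/2}),\qquad
W=\frac1L\sum_{i\in T}\proj{\phi_i}.
\]
Here $W$ is the sample covariance matrix of $N=Ln$ standard complex
Gaussian vectors in $\C^n$. By the Marchenko--Pastur theorem
\cite{MP67,BS10}, its mean eigenvalue distribution converges weakly
to $\nu_L$. These distributions all have first moment one, so
$\sqrt x$ is uniformly integrable and
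$n^{-1}\E\tr(W^{1/2})\to\kappa_L$. For large $n$ we therefore have
$\E f(a)\le(\kappa_L+\delta)\sqrt n$ for every $a\in\AAA$.

Since $\|\Delta\diag(a)\|_1\le\|\Delta\|_2$ for every $n\times m$
matrix $\Delta$, $f(a)$ is a $1$-Lipschitz function of $\Phi$. A
$1$-Lipschitz function of independent real Gaussian variables of
variance $v$ exceeds its mean by more than $s$ with probability at
most $e^{-s^2/(2v)}$ \cite{L01}. With $v=1/(2n)$ this gives
\begin{equation}
\label{eq:tail}
\Pr\big(f(a)>(\kappa_L+2\delta)\sqrt n\big)\le e^{-\delta^2n^2}.
\end{equation}
There are at most $m^N$ sets $T$. For each of them, the unit sphere
of $\mathbb{R}^T$ contains a $\delta$-net of at most $(3/\delta)^N$
points \cite{V18}. Because $(3m/\delta)^Ne^{-\delta^2n^2}\to0$, with
probability tending to one we have $f\le(\kappa_L+2\delta)\sqrt n$ on
all of these nets. Now $f$ is a seminorm in $a$, so its maximum
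$f_{\max}$ on any one of the spheres satisfies
$f_{\max}\le(\kappa_L+2\delta)\sqrt n+\delta f_{\max}$. From
(\ref{eq:upper}),
\begin{equation}
\label{eq:plup}
ZP_L\le\frac{(\kappa_L+2\delta)^2}{(1-\delta)^2}\,n.
\end{equation}
Combining (\ref{eq:polow}) and (\ref{eq:plup}), for all large $n$
there is an ensemble with
\begin{equation}
\frac{P_L}{\po}\le
\frac{(1+\delta)(\kappa_L+2\delta)^2}{(1-\delta)^4},
\end{equation}
and the right side tends to $\gamma_L$ as $\delta\to0$.

For Theorem~\ref{thm:near} we use $n+1$ equiprobable unit vectors
$\ket{\varphi_i}$ in $\C^n$ that form a regular simplex, so that
$\braket{\varphi_i}{\varphi_j}=-1/n$ for $i\ne j$. The conditions
(\ref{eq:opt}) hold with $\hpi_i=\frac n{n+1}\proj{\varphi_i}$ and
$X=I/(n+1)$, so $\po=n/(n+1)$. The function (\ref{eq:conc}) depends
on the states only through their Gram matrix, so it is symmetric in
the $a_i^2$. By concavity, the maximum in (\ref{eq:upper}) for $L=1$
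is attained when $n$ of the $a_i^2$ equal $1/n$. The Gram matrix of
any $n$ of the $\ket{\varphi_i}$ has the eigenvalue $(n+1)/n$ with
multiplicity $n-1$ and the eigenvalue $1/n$ with multiplicity one.
Therefore
\begin{equation}
P_1\le\Big(1-\frac1n+\frac1{n\sqrt{n+1}}\Big)^2
=1-\frac{2-o(1)}n.
\end{equation}
Thus $1-P_1\ge(2-o(1))(1-\po)$. Also $\po-P_1\ge(1-o(1))/n$, while
the first bound in (\ref{eq:near}) equals $n/(n+1)^2$.

The two families of examples establish the following theorem.

\begin{theorem}
\label{thm:sharp}
For every $L\ge1$, the infimum of $P_L/\po$ over all
finite-dimensional ensembles is $\gamma_L$. The supremum of
$(1-P_1)/(1-\po)$ over ensembles with $\po<1$ is $2$, and the bound
on $\po-P_1$ in (\ref{eq:near}) cannot be multiplied by any constant
smaller than one. All three statements remain true if only pure-state
ensembles are allowed.
\end{theorem}

Theorem~\ref{thm:sharp} concerns constants that are valid in all
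dimensions. It does not determine the worst ratio for a fixed $n$, or
for a fixed value of $\po$ strictly between $0$ and $1$.

\section{Approximation of General Measurements}
\label{sec:povm}

The receiver of Section~\ref{sec:arb} is designed for a given
ensemble. The known duality between detection problems and the
robustness of measurements \cite{OB19} lets us remove this
dependence. We include the short argument.

Let $\CC_L$ be the convex hull of the $m$-outcome POVMs on $\HH$ that
are induced by Von Neumann measurements on $\HH\otimes\C^L$ with the
ancilla in the state $\ket0$. Fix an arbitrary POVM $\{\Pi_i\}$ and
consider
\begin{equation}
J(\sigma,\Lambda)=
\sum_{i=1}^m\tr\big[\sigma_i(\Lambda_i-\gamma_L\Pi_i)\big],
\end{equation}
where $\{\Lambda_i\}\in\CC_L$ and $\{\sigma_i\}$ ranges over
operators $\sigma_i\ge0$ with $\sum_i\tr(\sigma_i)=1$. Both sets are
compact and convex, and $J$ is affine in each argument. After
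discarding its zero members, each $\{\sigma_i\}$ is an ensemble, so
by Theorem~\ref{thm:main},
\[
\max_\Lambda J(\sigma,\Lambda)\ge P_L-\gamma_L\po\ge0.
\]
By the minimax theorem there is a single $\{\Lambda_i\}\in\CC_L$ with
$J(\sigma,\Lambda)\ge0$ for all $\sigma$. Taking only one $\sigma_i$
to be nonzero shows that $\Lambda_i\ge\gamma_L\Pi_i$. Conversely, if
this held for all POVMs with some $\gamma>\gamma_L$, then applying it
to optimal POVMs would give $P_L\ge\gamma\po$ for all ensembles,
contrary to Theorem~\ref{thm:sharp}. This proves our last theorem.

\begin{theorem}
\label{thm:povm}
For every POVM $\{\Pi_i,1\le i\le m\}$ on a finite-dimensional
Hilbert space and every $L\ge1$, there is a mixture $\{\Lambda_i\}$
of Von Neumann measurements with an $L$-dimensional ancilla such that
\begin{equation}
\Lambda_i\ge\gamma_L\Pi_i,\quad1\le i\le m.
\end{equation}
No constant larger than $\gamma_L$ has this property in all
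dimensions.
\end{theorem}

Equivalently, $\Lambda_i=\gamma_L\Pi_i+(1-\gamma_L)\Pi_i'$ for some
POVM $\{\Pi_i'\}$. For $L=1$, the supremum over all POVMs of the
generalized robustness \cite{OB19} with respect to mixtures of Von
Neumann measurements is therefore exactly
$9\pi^2/64-1\approx0.388$. The noise $\{\Pi_i'\}$ is unrestricted
here. The simulation theorems of \cite{KO25} require it to be
depolarizing noise or a flagged failure, and we do not claim to
improve their constants for those more demanding tasks.

\end{document}
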